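\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Lmu}{L^1_{d\mu}}
\newcommand{\Lrad}{L^2_{\rm rad}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf
A short proof of the lifespan estimates\\
for the semilinear damped wave equation\\[3pt]
in the exterior of a disc}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5pt}

\begin{quote}
{\footnotesize {\bf Abstract.}
The equation $\pa_t^2u-\Delta u+\pa_tu=|u|^p$ is considered outside the
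unit disc, with the Dirichlet boundary condition and small radial data.
Ikeda, Sobajima, Taniguchi and Wakasugi proved lower bounds for the
lifespan when $1<p\leq2$, including the sharp bound
$\exp(\exp(c\ep^{-1}))$ for $p=2$, and global existence with
logarithmically improved decay when $p>2$.
We give an elementary proof of their theorem under the same hypotheses.
The logarithmic gain is obtained by integrating the radial Laplacian twice,
and the weighted $L^1$-bound by comparison with one explicit solution.
The solution is then constructed by Picard iteration in $L^\infty$ and
weighted $L^1$. No heat semigroup estimate, Hardy inequality or
Gagliardo--Nirenberg inequality is needed.}
\end{quote}

\tableofcontents

\section{Introduction}

Let $B=\{x\in\R^2\;;\;|x|\leq1\}$ and $p>1$. This paper is concerned with
real-valued solutions of the exterior problem
\begin{equation}\label{eq:problem}
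\begin{cases}
\pa_t^2u-\Delta u+\pa_tu=|u|^p&\text{in}\ B^c\times(0,T),\\
u=0&\text{on}\ \pa B\times(0,T),\\
(u,\pa_tu)(x,0)=(0,g(x))&\text{in}\ B^c,
\end{cases}
\end{equation}
and with the question of how long they exist when $g$ is small.

In the whole space $\R^N$ the answer is the same as for the semilinear heat
equation, for which Fujita \cite{Fujita} found the critical exponent
$1+\frac2N$. The linear decay estimates behind this analogy are due to
Matsumura \cite{Matsumura}. Todorova--Yordanov \cite{TY} and Zhang
\cite{Zhang} showed that $1+\frac2N$ is also critical for the damped wave
equation. At this exponent, data of size $\ep$ with positive mean have a
lifespan of the form $\exp(C\ep^{-(p-1)})$; see Li--Zhou \cite{LZ1995} and
Lai--Zhou \cite{LZ2019}.

In a two-dimensional exterior domain the critical exponent is still $2$
(see Ikehata \cite{Ikehata} for existence and Ogawa--Takeda \cite{OT} for
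nonexistence), but the obstacle changes the time scale. As the heat kernel
bounds of Grigor'yan--Saloff-Coste \cite{GS} show, the planar decay rate
$t^{-1}$ has to be replaced by
\begin{equation}\label{eq:h}
h(t)=\frac{1}{(1+t)(1+\log(1+t))}.
\end{equation}
For $p=2$, Ikeda--Sobajima \cite{IS} proved that the solution with initial
velocity $\ep g$ exists at most up to the time $\exp(\exp(C\ep^{-1}))$,
provided that $g\log|x|$ is integrable and has positive integral.
Ikeda--Sobajima--Taniguchi--Wakasugi \cite{ISTW} obtained the matching lower
bound for radial data, together with results for all other $p>1$.
Among later works, Sobajima \cite{Sobajima} studies logarithmically improved
decay for the linear equation in general planar exterior domains, and
Dao--Duong--Ikeda \cite{DDI} treat nonlinearities depending on $\pa_tu$.
We know of no proof of the main theorem of \cite{ISTW} other than the
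original one. The aim of this paper is to give a simpler one.

We first fix the notion of solution. We write $\|\cdot\|_q$ for the norm of
$L^q(B^c)$. Let $A=-\Delta$ with $D(A)=H^2(B^c)\cap H_0^1(B^c)$. This operator
is nonnegative and selfadjoint in $L^2(B^c)$, and
$\|A^{1/2}f\|_2=\|\nabla f\|_2$. The solution of the linear equation with
data $(0,g)$ is $S(t)g$, where
\begin{equation}\label{eq:symbol}
S(t)=m(t,A),\qquad
m(t,\lambda)=e^{-t/2}\,\frac{\sinh(t\omega)}{\omega},\qquad
\omega=\sqrt{\tfrac14-\lambda}.
\end{equation}
The quotient is read as $t$ if $\omega=0$.
We put $S'(t)=(\pa_tm)(t,A)$.

\begin{definition}
A function $u\in C([0,T);H_0^1(B^c))\cap C^1([0,T);L^2(B^c))$ is a weak
solution of \eqref{eq:problem} in $(0,T)$ if
\begin{equation}\label{eq:duhamel}
u(t)=S(t)g+\int_0^tS(t-s)|u(s)|^p\,ds,\qquad 0\leq t<T.
\end{equation}
The lifespan $T_{\max}(0,g)$ is the supremum of all $T$ for which a weak
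solution exists.
\end{definition}

\begin{remark}\label{rem:standard}
The pair $(S(t)g,S'(t)g)$ is the orbit of $(0,g)$ under the damped wave
semigroup on $H_0^1(B^c)\times L^2(B^c)$. Hence, for $g\in L^2(B^c)$ and
$F\in C([0,T);L^2(B^c))$, the function $S(t)g+\int_0^tS(t-s)F(s)\,ds$ has the
regularity required above, and its time derivative is
$S'(t)g+\int_0^tS'(t-s)F(s)\,ds$. In particular our definition agrees with the
one in \cite{ISTW}. Weak solutions are unique by Gronwall's lemma, because
$u\mapsto|u|^p$ is Lipschitz from bounded subsets of
$H_0^1(B^c)\subset L^{2p}(B^c)$ into $L^2(B^c)$.
\end{remark}

\begin{definition}
Put $\ell(r)=1+\log r$ and $d\mu=\ell(|x|)\,dx$, and let $\Lmu=L^1(B^c,d\mu)$.
Let $\Lrad$ be the space of radial functions in $L^2(B^c)$, and set
\[
Y=\Lrad\cap\Lmu,\qquad \|g\|_Y=\|g\|_2+\|g\|_{\Lmu}.
\]
\end{definition}

The following is the main theorem of \cite{ISTW}. The bound for
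$\|u(t)\|_\infty$ is not stated there; it comes out of our proof.

\begin{theorem}\label{thm:main}
Let $g\in\Lrad\cap\Lmu$.
\begin{itemize}
\item[\bf (i)] For $1<p\leq2$ there are $\ep_0,c>0$ such that, for
$0<\ep\leq\ep_0$,
\[
T_{\max}(0,\ep g)\geq
\begin{cases}
c\left(\dfrac1\ep\log\dfrac1\ep\right)^{\frac{p-1}{2-p}}&\text{if}\ 1<p<2,\\[8pt]
\exp(\exp(c\ep^{-1}))&\text{if}\ p=2.
\end{cases}
\]
\item[\bf (ii)] For $p>2$ there are $\delta_0,C>0$, depending only on $p$, with
the following property. If $0<\delta\leq\delta_0$ and $\|g\|_Y\leq\delta$, then
$T_{\max}(0,g)=\infty$, and for all $t\geq0$ the solution satisfies
\begin{gather*}
\|u(t)\|_{\Lmu}\leq C\delta,\qquad
\|u(t)\|_\infty+\|\nabla u(t)\|_2\leq C\delta\,h(t),\\
\|\pa_tu(t)\|_2\leq C\delta\,(1+t)^{-\frac12}h(t).
\end{gather*}
\end{itemize}
\end{theorem}

Let us compare the two proofs. The argument of \cite{ISTW} controls
$\|u\|_{\Lmu}$ and $\|\nabla u\|_2$. We control $\|u\|_{\Lmu}$ and
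$\|u\|_\infty$, and the work is reduced in three places.

\begin{itemize}
\item \emph{Linear decay.} In \cite{ISTW}, logarithmic estimates for the heat
semigroup are proved by a parabolic supersolution, duality and interpolation.
They are then transferred to $S(t)$ by the diffusion phenomenon of
Radu--Todorova--Yordanov \cite{RTY}. We use instead a pointwise inequality for
functions of one variable (Lemma \ref{lem:resolvent}).

\item \emph{The $\Lmu$-bound.} In \cite{ISTW}, positivity of $S(t)$ is proved
for regularized data by examining a first zero, and the bound is deduced with
test functions and further approximations. We compare $S(t)f$ with the
solution $(1-e^{-t})\ell(|x|)$ by Gronwall's lemma and take the adjoint
(Lemma \ref{lem:comparison} and Proposition \ref{prop:L1}).

\item \emph{The nonlinear problem.} In \cite{ISTW}, a weighted
Gagliardo--Nirenberg inequality is derived from the critical Hardy inequality.
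A continuation argument then covers compactly supported data, and a limiting
argument covers the rest. We only use $|u|^p\leq\|u\|_\infty^{p-1}|u|$, and one
Picard iteration covers all data.
\end{itemize}

Several ideas are borrowed. The space $\Lmu$, the role of
$\int_0^Th(s)^{p-1}\,ds$, and the reduction to d'Alembert's formula by the
substitution $e^{t/2}r^{1/2}u$ all come from \cite{ISTW}. Comparison principles
for one-dimensional wave equations are classical \cite[Chapter 4]{PW}.
Lemma \ref{lem:symbol} is Matsumura's computation \cite{Matsumura}. Combining it
directly with the spectral theorem follows Ikeda--Taniguchi--Wakasugi
\cite{ITW}, whose input is a heat semigroup bound. Inequality
\eqref{eq:strauss} is the radial lemma of Strauss \cite{Strauss}. Iteration in
$L^1\cap L^\infty$ is a standard method in the whole space; see, for example,
Nishihara \cite{Nishihara}. Everything that we need from these sources is
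proved below. As in \cite{ISTW}, radial symmetry is used in an essential way.

Section \ref{sec:prelim} contains the bounds for the symbol $m$ and the
resolvent estimate. Section \ref{sec:linear} gives the two estimates for $S(t)$,
and Section \ref{sec:semilinear} gives the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes positive constants depending at most on $p$. A radial
function is identified with its profile in $r=|x|$. Since $A$ commutes with
rotations, bounded functions of $A$ map $\Lrad$ into itself. The function $h$
is decreasing, and \eqref{eq:h} gives
\begin{equation}\label{eq:hfacts}
h(t)\leq\frac1{1+t},\qquad h(t/2)\leq4h(t),\qquad
\frac{1}{\ell(\sqrt{1+t})}\leq2(1+t)h(t).
\end{equation}

\subsection{Bounds for the symbol}

\begin{lemma}\label{lem:symbol}
Let $t\geq0$ and $\tau=1+t$. Then $m=m(t,\lambda)$ satisfies
\begin{align}
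(1+\tau\lambda)|m|+\tau|\pa_tm|&\leq\frac{C}{1+\tau\lambda}
&&\text{if}\ 0\leq\lambda\leq\tfrac3{16},\label{eq:low}\\
\sqrt{1+\lambda}\,|m|+|\pa_tm|&\leq3\tau e^{-t/4}
&&\text{if}\ \lambda>\tfrac3{16}.\label{eq:high}
\end{align}
In particular, $S(t)$ is bounded on $L^2(B^c)$ uniformly in $t\geq0$.
\end{lemma}

\begin{proof}
If $\lambda\leq\frac3{16}$, then $a=\frac12-\omega$ lies in $[0,\frac14]$ and
$a(1-a)=\lambda$, so $\lambda\leq a\leq2\lambda$. From
$m=(e^{-at}-e^{-(1-a)t})/(1-2a)$ we get
\[
|m|\leq2e^{-\lambda t},\qquad
|\pa_tm|\leq4\lambda e^{-\lambda t}+2e^{-3t/4}.
\]
Since $e^{-\lambda t}\leq2e^{-\tau\lambda}$, this gives \eqref{eq:low}.

If $\lambda>\frac3{16}$, then $|{\rm Re}\,\omega|\leq\frac14$. Hence
$|\sinh(t\omega)|$ and $|\cosh(t\omega)|$ are at most $e^{t/4}$, and
$|\sinh(t\omega)/\omega|=|\int_0^t\cosh(s\omega)\,ds|\leq te^{t/4}$.
Now \eqref{eq:high} follows from $\sqrt{1+\lambda}\leq2+|\omega|$ and
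$\pa_tm=e^{-t/2}\cosh(t\omega)-\frac12m$.
\end{proof}

\subsection{A resolvent estimate with logarithmic weight}

For radial $f\in H_0^1(B^c)$ and $r\geq1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:strauss}
rf(r)^2\leq2\int_r^\infty|f(\rho)f'(\rho)|\,\rho\,d\rho
\leq\|f\|_2\|\nabla f\|_2.
\end{equation}
The next lemma is the source of the logarithmic gain. It rests on the fact
that a radial function with small Laplacian which vanishes on $\pa B$ is close
to a multiple of $\log r$.

\begin{lemma}\label{lem:resolvent}
Let $R\geq1$. If $f\in D(A)$ is radial and $K=\|(1+R^2A)f\|_2$, then
\begin{equation}\label{eq:pointwise}
\|\nabla f\|_2\leq\frac KR,\qquad
|f(r)|\leq\frac{3K}{R}\min\Big\{1,\frac{\ell(r)}{\ell(R)}\Big\}\quad(r\geq1).
\end{equation}
Moreover, for every $g\in Y$,
\begin{equation}\label{eq:resolvent}
\|(1+R^2A)^{-1}g\|_2\leq\frac{3}{R\,\ell(R)}\|g\|_{\Lmu}.
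\end{equation}
\end{lemma}

\begin{proof}
We have $K^2=\|f\|_2^2+2R^2\|\nabla f\|_2^2+R^4\|\Delta f\|_2^2$. Thus
$\|\nabla f\|_2\leq K/R$, and \eqref{eq:strauss} yields
\begin{equation}\label{eq:far}
|f(r)|\leq K/R\qquad(r\geq R).
\end{equation}
It remains to consider $1<r\leq R$. The profile $f$ is in $C^1([1,\infty))$,
with $f(1)=0$ and $(\rho f')'=\rho\Delta f$. By the Cauchy--Schwarz inequality,
\[
|\rho f'(\rho)-f'(1)|\leq\rho\|\Delta f\|_2\leq\rho K/R^2\qquad(\rho\geq1).
\]
We divide by $\rho$ and integrate over $(1,r)$. As $(r-1)/\log r$ is
increasing, we obtain
\[
\left|\frac{f(r)}{\log r}-f'(1)\right|
\leq\frac{r-1}{\log r}\,\frac{K}{R^2}\leq\frac{K}{R\log R}\qquad(1<r\leq R).
\]
Using this at $r$ and at $R$, together with \eqref{eq:far}, we find
\[
\frac{|f(r)|}{\log r}\leq\frac{|f(R)|}{\log R}+\frac{2K}{R\log R}
\leq\frac{3K}{R\log R}.
\]
Since $\log r/\log R\leq\ell(r)/\ell(R)\leq1$, this proves \eqref{eq:pointwise}.

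For \eqref{eq:resolvent}, take $f=(1+R^2A)^{-2}g$. Then
$K=\|(1+R^2A)^{-1}g\|_2$, and selfadjointness and \eqref{eq:pointwise} give
\[
K^2=\int_{B^c}fg\,dx\leq\frac{3K}{R\,\ell(R)}\|g\|_{\Lmu}.\qedhere
\]
\end{proof}

\section{Linear estimates for radial data}\label{sec:linear}

\subsection{A Matsumura type estimate including the $L^\infty$-norm}

\begin{proposition}\label{prop:decay}
For $g\in Y$ and $t\geq0$,
\begin{multline}\label{eq:decay}
\|S(t)g\|_\infty+\|\nabla S(t)g\|_2+(1+t)^{\frac12}\|S'(t)g\|_2\\
\leq C\min\big\{(1+t)^{-\frac12}\|g\|_2,\ h(t)\|g\|_Y\big\}.
\end{multline}
\end{proposition}

\begin{proof}
Fix $t$, put $\tau=1+t$, and denote the left-hand side of \eqref{eq:decay} by
$E(g)$. Let $P$ be the spectral projection of $A$ for $[0,\frac3{16}]$.
By \eqref{eq:low},
\[
\|(1+\tau A)S(t)Pg\|_2+\tau\|S'(t)Pg\|_2\leq C\|(1+\tau A)^{-1}g\|_2.
\]
Applying \eqref{eq:pointwise} with $f=S(t)Pg$ and $R=\sqrt\tau$, we deduce
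\[
E(Pg)\leq C\tau^{-\frac12}\|(1+\tau A)^{-1}g\|_2.
\]
The right-hand side is at most $C\tau^{-1/2}\|g\|_2$. By \eqref{eq:resolvent}
and \eqref{eq:hfacts}, it is also at most $Ch(t)\|g\|_{\Lmu}$.

For the remaining part, \eqref{eq:strauss} bounds the $L^\infty$-norm by the
$H^1$-norm, so \eqref{eq:high} gives
\[
E(g-Pg)\leq C\tau^{\frac32}e^{-t/4}\|g\|_2\leq Ch(t)\|g\|_2.
\]
Since $h(t)\leq\tau^{-1/2}$, both bounds in \eqref{eq:decay} follow.
\end{proof}

\subsection{A comparison lemma and the $\Lmu$-estimate}

We recall d'Alembert's formula on a half-line. Put
\[
W(t)\phi(r)=\frac12\int_{1+|r-1-t|}^{r+t}\phi(\rho)\,d\rho
\qquad(r\geq1,\ t\geq0).
\]
If $\pa_t^2v-\pa_r^2v=G$ for $r>1$, $t>0$, with $v(r,0)=0$ and
$\pa_tv(r,0)=\phi(r)$, then
\begin{equation}\label{eq:dalembert}
v(r,t)=W(t)\phi(r)+\int_0^tW(t-s)G(\cdot,s)(r)\,ds+v\big(1,(t-r+1)_+\big).
\end{equation}
This holds for $v\in C^2([1,\infty)\times[0,\infty))$, with no condition at
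infinity. It also holds for finite energy solutions with $v(1,t)=0$ and
$G\in C([0,\infty);L^2(1,\infty))$. The operator $W(t)$ preserves order, and
$W(t)1\leq t$.

\begin{lemma}\label{lem:comparison}
If $f\in\Lrad$ and $|f(r)|\leq\ell(r)$, then
$|S(t)f(r)|\leq(1-e^{-t})\ell(r)$ for all $r\geq1$ and $t\geq0$.
\end{lemma}

\begin{proof}
Both $S(t)f$ and $(1-e^{-t})\ell(r)$ solve $\pa_t^2u-\Delta u+\pa_tu=0$, the
latter because $\ell(|x|)$ is harmonic. Therefore
\[
w=e^{t/2}r^{1/2}S(t)f,\qquad z=e^{t/2}r^{1/2}(1-e^{-t})\ell(r)
\]
both solve
\[
\pa_t^2v-\pa_r^2v=Vv,\qquad V=\frac14\Big(1+\frac1{r^2}\Big)\in\Big(0,\frac12\Big].
\]
They vanish at $t=0$, and their initial velocities are $r^{1/2}f$ and
$r^{1/2}\ell$. The function $w$ belongs to
$C([0,\infty);H_0^1(1,\infty))\cap C^1([0,\infty);L^2(1,\infty))$, while $z$ is
smooth and nonnegative. We apply \eqref{eq:dalembert} to $w$ and to $z$.
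Since $|f|\leq\ell$ and $w(1,t)=0\leq z(1,t)$, we obtain
\[
|w(t)|-z(t)\leq\int_0^tW(t-s)\big[V\,(|w(s)|-z(s))\big]\,ds.
\]
The function $k(t)=\sup_{r\geq1}(|w(r,t)|-z(r,t))_+$ is locally bounded, since
it does not exceed $\sup_{r\geq1}|w(r,t)|$. By the last inequality,
$k(t)\leq\frac12\int_0^t(t-s)k(s)\,ds$. Gronwall's lemma gives $k=0$, that is,
$|w|\leq z$.
\end{proof}

\begin{proposition}\label{prop:L1}
For $g\in Y$ and $t\geq0$, one has $\|S(t)g\|_{\Lmu}\leq\|g\|_{\Lmu}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:comparison} to
$f=\ell\,\mathbf{1}_{\{r<n\}}\sgn(S(t)g)\in\Lrad$. As $S(t)$ is selfadjoint,
\[
\int_{1<|x|<n}|S(t)g|\,d\mu=\int_{B^c}g\,S(t)f\,dx\leq\|g\|_{\Lmu}.
\]
Now let $n\to\infty$.
\end{proof}

\section{The semilinear problem}\label{sec:semilinear}

Put $I(t)=\int_0^th(s)^{p-1}\,ds$. For $0<T\leq\infty$ and $M>0$, let $X_{T,M}$
be the set of all $u\in C([0,T);\Lrad)$ such that
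\[
\|u(t)\|_{\Lmu}\leq M,\qquad\|u(t)\|_\infty\leq Mh(t)\qquad(0\leq t<T).
\]
For $u,v\in X_{T,M}$ we have the pointwise bound
\begin{equation}\label{eq:lip}
\big||u|^p-|v|^p\big|\leq pM^{p-1}|u-v|,
\end{equation}
and in the same way $|u|^p\in C([0,T);\Lrad)$. Given $g\in Y$, we denote the
right-hand side of \eqref{eq:duhamel} by $\Phi u(t)$. By Remark
\ref{rem:standard}, $\Phi u$ belongs to
$C([0,T);H_0^1(B^c))\cap C^1([0,T);L^2(B^c))$, and it is radial.

\subsection{Estimates for the Duhamel map}

\begin{lemma}\label{lem:Phi}
There is a constant $C_1>0$, depending only on $p$, such that for $g\in Y$,
$u\in X_{T,M}$ and $0\leq t<T$,
\begin{gather}
\|\Phi u(t)\|_{\Lmu}+\frac{\|\Phi u(t)\|_\infty+\|\nabla\Phi u(t)\|_2}{h(t)}
\leq C_1\big(\|g\|_Y+M^pI(t)\big),\label{eq:Phi1}\\
\frac{(1+t)^{\frac12}\|\pa_t\Phi u(t)\|_2}{h(t)}
\leq C_1\big(\|g\|_Y+M^pI(t)+M^ph(t)^{p-2}\big).\label{eq:Phi2}
\end{gather}
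\end{lemma}

\begin{proof}
We split $B^c$ at $|x|=\sqrt{1+s}$ and use \eqref{eq:hfacts} to get
\[
\|u(s)\|_2^2\leq\pi(1+s)\|u(s)\|_\infty^2
+\frac{\|u(s)\|_\infty\|u(s)\|_{\Lmu}}{\ell(\sqrt{1+s})}
\leq(\pi+2)M^2(1+s)h(s)^2.
\]
The function $F=|u|^p$ satisfies $F(s)\leq(Mh(s))^{p-1}|u(s)|$. Hence
\begin{equation}\label{eq:F}
\|F(s)\|_2\leq3M^p(1+s)^{\frac12}h(s)^p,\qquad
\|F(s)\|_Y\leq4M^ph(s)^{p-1}.
\end{equation}
Proposition \ref{prop:L1} and Minkowski's inequality now give
$\|\Phi u(t)\|_{\Lmu}\leq\|g\|_Y+4M^pI(t)$.

For the other norms put $\tau=1+t$ and split the Duhamel integral at $t/2$.
For $g$, and for $F(s)$ with $s\leq t/2$, we use the $Y$-bound in
\eqref{eq:decay}; here $h(t-s)\leq4h(t)$ and $1+t-s\geq\tau/2$.
For $s\geq t/2$ we use the $L^2$-bound in \eqref{eq:decay}; here
$\|F(s)\|_2\leq CM^p\tau^{1/2}h(t)^p$ by \eqref{eq:F} and \eqref{eq:hfacts}.
With $Q=\|g\|_Y+M^pI(t)$, the result is
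\begin{align*}
\|\Phi u(t)\|_\infty+\|\nabla\Phi u(t)\|_2
&\leq Ch(t)Q+CM^p\tau^{\frac12}h(t)^p\int_0^t\frac{d\sigma}{(1+\sigma)^{1/2}},\\
\|\pa_t\Phi u(t)\|_2
&\leq C\tau^{-\frac12}h(t)Q+CM^p\tau^{\frac12}h(t)^p\int_0^t\frac{d\sigma}{1+\sigma}.
\end{align*}
The first integral is at most $2t\tau^{-1/2}$, and $th(t)^{p-1}\leq I(t)$
because $h$ is decreasing. This proves \eqref{eq:Phi1}. The second integral
equals $\log\tau\leq(\tau h(t))^{-1}$, which proves \eqref{eq:Phi2}.
\end{proof}

\subsection{Existence and lower bounds for the lifespan}

\begin{proposition}\label{prop:existence}
Let $g\in Y$, $\delta>0$ and $0<T\leq\infty$ satisfy
\begin{equation}\label{eq:criterion}
\|g\|_Y\leq\delta,\qquad(2C_1)^p\delta^{p-1}I(T)\leq1.
\end{equation}
Then \eqref{eq:problem} has a weak solution $u$ in $(0,T)$, and $u\in X_{T,M}$
with $M=2C_1\delta$.
\end{proposition}

\begin{proof}
By \eqref{eq:criterion} we have $M^pI(T)\leq\delta$. So the right-hand side of
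\eqref{eq:Phi1} is at most $M$, and $\Phi$ maps $X_{T,M}$ into itself.
By \eqref{eq:lip} and the uniform boundedness of $S(t)$ on $L^2(B^c)$,
\begin{equation}\label{eq:volterra}
\|\Phi u(t)-\Phi v(t)\|_2\leq L\int_0^t\|u(s)-v(s)\|_2\,ds
\qquad(u,v\in X_{T,M}),
\end{equation}
where $L=CM^{p-1}$. The iterates $u_0=0$, $u_{n+1}=\Phi u_n$ therefore satisfy
\[
\|u_{n+1}(t)-u_n(t)\|_2\leq\frac{(Lt)^n}{n!}\sup_{0\leq s\leq t}\|u_1(s)\|_2,
\]
and they converge in $\Lrad$, locally uniformly on $[0,T)$, to some $u$.
For each $t$ a subsequence of $u_n(t)$ converges almost everywhere, so
$u\in X_{T,M}$ by Fatou's lemma. Then \eqref{eq:volterra} gives $u=\Phi u$.
Thus $u$ has the required regularity and is a weak solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf (i)} We may assume $g\neq0$. We apply Proposition \ref{prop:existence} to
$\ep g$ with $\delta=\ep\|g\|_Y$. It gives $T_{\max}(0,\ep g)\geq T$ whenever
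\begin{equation}\label{eq:final}
\ep^{p-1}I(T)\leq c_0:=(2C_1)^{-p}\|g\|_Y^{1-p}.
\end{equation}

If $p=2$, then $I(T)=\log(1+\log(1+T))$. For $T=\exp(\exp(c\ep^{-1}))$ we have
$\ep I(T)\leq c+\ep\log3$. So \eqref{eq:final} holds for $c=c_0/2$ and small
$\ep$.

If $1<p<2$, splitting the integral at $\sqrt T$ shows that, for $T\geq2$,
\[
I(T)\leq CT^{\frac{2-p}{2}}+CT^{2-p}(\log T)^{1-p}\leq CT^{2-p}(\log T)^{1-p}.
\]
Put $\gamma=\frac{p-1}{2-p}$ and $T=c(\ep^{-1}\log\ep^{-1})^\gamma$. For fixed
$c>0$ and small $\ep$ we have $T\geq\ep^{-\gamma}\geq2$, and therefore
$\ep^{p-1}I(T)\leq Cc^{2-p}\gamma^{1-p}$. Choosing first $c$ and then $\ep_0$
small, we obtain \eqref{eq:final}.

\smallskip
{\bf (ii)} For $p>2$ we have $I(\infty)<\infty$. Define $\delta_0$ by
$(2C_1)^p\delta_0^{p-1}I(\infty)=1$. If $\|g\|_Y\leq\delta\leq\delta_0$, then
Proposition \ref{prop:existence} gives a global solution
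$u=\Phi u\in X_{\infty,M}$ with $M^pI(\infty)\leq\delta$. Since
$h(t)^{p-2}\leq1$, the right-hand sides of \eqref{eq:Phi1} and \eqref{eq:Phi2}
are at most $C_1(2+I(\infty)^{-1})\delta$. These are the asserted estimates.
\end{proof}

\end{document}
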